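\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OG}{\mathcal{O}(G)}
\newcommand{\Cf}{C^{\mathsf f}(G)}
\newcommand{\Cr}{C^{\mathsf r}(G)}
\newcommand{\lf}{\ltimes_{\mathsf f}}
\newcommand{\lr}{\ltimes_{\mathsf r}}
\newcommand{\muf}{\mu_{\mathsf f}}
\newcommand{\mur}{\mu_{\mathsf r}}
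\newcommand{\Ktop}{K_0^{\mathrm{top}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{abstract}
We prove an analogue of Atiyah's $L^2$-index theorem for discrete quantum groups. As a consequence, the Kadison--Kaplansky conjecture holds for every torsion-free unimodular discrete quantum group whose Baum--Connes assembly map is surjective. More precisely, the Haar trace is integer valued on the image of the assembly map if and only if there is no permutation torsion. When permutation torsion is present, we show that the values are rational as long as there are enough finite-dimensional representations, and that they can be irrational in general. No classifying space is available in this setting. In its place we use flat bundles with fiber a $\mathrm{II}_1$-factor and a nilpotence property of the convolution of traces.
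\end{abstract}

\title{An $L^2$-index theorem for discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

If the Baum--Connes assembly map of a torsion-free countable group $\Gamma$ is onto, then the canonical trace is integer valued on $K_0(C^*_r(\Gamma))$. Consequently $C^*_r(\Gamma)$ has no idempotents besides $0$ and $1$, as predicted by the Kadison--Kaplansky conjecture \cite{Va}. The link between assembly and integrality is Atiyah's $L^2$-index theorem \cite{At}. Both conjectures make sense for discrete quantum groups, but the index theorem connecting them has been missing. This paper supplies it.

The quantum assembly map comes from the work of Meyer and Nest \cite{MN1,MN2,Me}, and Arano and Skalski constructed it for all discrete quantum groups \cite{AS}; see also \cite{DMN}. Voigt proved the quantum Kadison--Kaplansky conjecture for the free orthogonal quantum groups $O_n^+$, and noted that it fails for the dual of $SU_q(2)$, which is not unimodular \cite{Vo1}. His proof computes $K_0$ and finds that it is generated by the unit. Such computations have since been made for further families \cite{VV,Vo2}, and the conjecture is discussed in relation to connectedness in \cite{DPR}. To our knowledge, it was not known whether the Baum--Connes conjecture implies the Kadison--Kaplansky conjecture for torsion-free unimodular quantum groups in general.

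We show that it does (Corollary \ref{c:kk}). We also determine exactly when the Haar trace is integral on the image of the assembly map: projective torsion does no harm, while permutation torsion always destroys integrality (Theorem \ref{t:B}). The surjectivity hypothesis cannot be dropped from the corollary, since the Kadison--Kaplansky conjecture has recently been disproved for ordinary groups \cite{OA}.

The difficulty is that proofs of the index theorem for groups work on a space. They use analysis or Chern--Weil theory on a manifold \cite{At,AAS1}, the classifying space of an acyclic overgroup \cite{CM}, or a Chern character on a compact base \cite{KP}. For a quantum group the domain of the assembly map is defined by localizing a triangulated category, and there is no such space.

We retain one idea from the classical case, namely that flat bundles become easier to compare once their fiber is a $\mathrm{II}_1$-factor \cite{AAS1,KP}. For groups, Antonini, Azzali and Skandalis showed that the canonical trace is an idempotent in equivariant $KK$-theory with real coefficients and acts as the identity on free and proper algebras \cite{AAS2}. Our index theorem can be viewed as a quantum counterpart of the latter fact. The Chern character is replaced by two elementary steps. First, if two traces agree on torsion, then their difference is nilpotent under convolution on each class in the image of the assembly map. This is a variant of the ghost lemma \cite{Chr,Me}. Second, the values of the convolution powers of a tracial state then form a bounded polynomial sequence, which must be constant.

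In the last part of the paper we allow permutation torsion. For groups, L\"uck proved that the trace is rational on the image of the assembly map \cite{Lu}. We prove rationality for quantum groups with enough finite-dimensional representations, and we show that L\"uck's theorem does not extend to all quantum groups (Theorem \ref{t:C}).

\section{Preliminaries and main results}

Throughout, $G$ is a compact quantum group with countably many classes of irreducible representations, and $\Gamma$ is its discrete dual. We follow the conventions of \cite{Vo2}. Let $\OG$ be the Hopf $*$-algebra of matrix coefficients, $\Cf$ and $\Cr$ its full and reduced completions, and $\lambda\colon\Cf\to\Cr$ the quotient map. We write $\Delta$ for the comultiplication, $\epsilon\colon\Cf\to\C$ for the counit, and $h$ for the Haar state on either completion. It is faithful on $\Cr$, and it is tracial precisely when $\Gamma$ is \emph{unimodular}. Tensor products of $C^*$-algebras are minimal.

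\begin{definition}[\cite{Me,Vo2}]
A \emph{torsion coaction} is a finite-dimensional $C^*$-algebra $D$ with an ergodic action $\delta\colon D\to\OG\otimes D$ of $G$. We say that $\Gamma$ is \emph{torsion-free} if every torsion coaction is equivariantly Morita equivalent to $\C$, and that $\Gamma$ has \emph{permutation torsion} if some torsion coaction is not a simple $C^*$-algebra.
\end{definition}

A torsion-free quantum group has no permutation torsion. For an ordinary discrete group both conditions mean that there are no non-trivial finite subgroups. The dual of a compact group $K$ has no permutation torsion if and only if $K$ is connected, so the dual of $SO(3)$ has none although it is not torsion-free \cite[Section 4]{Vo2}.

We next recall the assembly map. Let $KK^\Gamma$ be the Kasparov category of separable $\Gamma$-$C^*$-algebras, which is triangulated and has countable direct sums \cite{BS1,NV}. By a \emph{cell} we mean a $\Gamma$-$C^*$-algebra
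\[
(G\ltimes D)\otimes B,
\]
where $D$ is a torsion coaction and $B$ is a separable $C^*$-algebra with trivial action. Let $\cL$ be the smallest triangulated subcategory of $KK^\Gamma$ that contains the cells and is closed under countable direct sums. By \cite{AS}, every object $A$ admits a morphism $P\to A$ with $P\in\cL$ through which each morphism from an object of $\cL$ to $A$ factors uniquely. One sets
\[
\Ktop(\Gamma;A)=K_0(\Gamma\lf P)\cong K_0(\Gamma\lr P),
\]
where the isomorphism is explained in Subsection \ref{s:descent}. The morphism $P\to A$ induces the full and the reduced assembly map,
\[
\muf\colon\Ktop(\Gamma;A)\to K_0(\Gamma\lf A),\qquad
\mur\colon\Ktop(\Gamma;A)\to K_0(\Gamma\lr A).
\]
For $A=\C$ we write $\Ktop(\Gamma)$. The targets are then $K_0(\Cf)$ and $K_0(\Cr)$, and $\mur=\lambda_*\circ\muf$. For a torsion-free discrete group these are the usual assembly maps \cite{MN1}.

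In this paper a \emph{trace} on a $C^*$-algebra $E$ is a bounded self-adjoint functional $\psi$ with $\psi(ab)=\psi(ba)$. It need not be positive. It induces a homomorphism $\psi_*\colon K_0(E)\to\R$.

The full crossed product $E=\Gamma\lf A$ is the closed span of the products $xa$ with $x\in\OG$ and $a\in A$. It carries the dual coaction
\[
\delta\colon E\to\Cf\otimes E,\qquad \delta(xa)=\Delta(x)(1\otimes a),
\]
which equals $\Delta$ when $A=\C$. Whenever $E$ is such a crossed product or a torsion coaction, a trace $\chi$ on $\Cf$ and a trace $\psi$ on $E$ give a new trace
\[
\chi*\psi=(\chi\otimes\psi)\circ\delta
\]
on $E$. This convolution is associative, and we have $\epsilon*\psi=\psi$ and $\|\chi*\psi\|\le\|\chi\|\,\|\psi\|$. If $\Gamma$ is unimodular, invariance of the Haar state gives
\begin{equation}\label{e:haar}
\chi*h=h*\chi=\chi(1)\,h .
\end{equation}

Our first result is the index theorem. It does not require unimodularity.

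\begin{theoremA}\label{t:A}
Let $\phi$ be a tracial state on $\Cf$ such that $\phi*t=t$ for every trace $t$ on every torsion coaction. Then
\[
(\phi*\psi)_*\circ\muf=\psi_*\circ\muf\colon\Ktop(\Gamma;A)\to\R
\]
for every separable $\Gamma$-$C^*$-algebra $A$ and every trace $\psi$ on $\Gamma\lf A$. In particular,
\[
\phi_*\circ\muf=\epsilon_*\circ\muf\colon\Ktop(\Gamma)\to\Z .
\]
If $\Gamma$ has no permutation torsion, every tracial state $\phi$ satisfies the hypothesis.
\end{theoremA}

When $\Gamma$ is a torsion-free group and $\phi=h$, the two sides of the last identity are the $L^2$-index and the ordinary index, so we recover Atiyah's theorem. For the Haar state, the condition on torsion is also necessary.

\begin{theoremA}\label{t:B}
Suppose that $\Gamma$ is unimodular. Then $h_*\circ\mur\colon\Ktop(\Gamma)\to\R$ is integer valued if and only if $\Gamma$ has no permutation torsion.
\end{theoremA}

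\begin{corollary}\label{c:kk}
Let $\Gamma$ be a unimodular discrete quantum group which is torsion-free or, more generally, has no permutation torsion. If $\mur\colon\Ktop(\Gamma)\to K_0(\Cr)$ is surjective, then $h_*(K_0(\Cr))=\Z$, and the only idempotents of $\Cr$ are $0$ and $1$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{t:B} and $h(1)=1$. Thus a projection $p\in\Cr$ has $h(p)=0$ or $h(1-p)=0$, and faithfulness of $h$ gives $p\in\{0,1\}$. Every idempotent in a unital $C^*$-algebra is similar to a projection.
\end{proof}

\begin{remark}
The corollary needs no knowledge of the group $K_0(\Cr)$. For example, let $K$ be a compact connected Lie group with torsion-free fundamental group. Its dual is torsion-free and satisfies $\cL=KK^\Gamma$ \cite{MN2}, and both properties are invariant under monoidal equivalence \cite{Vo1,Vo2}. Hence $\Cr$ has no non-trivial idempotents for every $G$ with tracial Haar state that is monoidally equivalent to $K$.
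\end{remark}

Our last result concerns quantum groups that may have permutation torsion.

\begin{theoremA}\label{t:C}\leavevmode
\begin{enumerate}
\item Suppose that $\Gamma$ is unimodular and that the finite-dimensional representations of $\Cf$ separate the elements of $\OG$. Then $h_*\circ\mur$ takes rational values on $\Ktop(\Gamma)$.
\item For each irrational $\theta\in(0,1)$ there is a unimodular $\Gamma$ such that $\mur\colon\Ktop(\Gamma)\to K_0(\Cr)$ is an isomorphism and $\Cr$ contains a projection $p$ with $h(p)=\theta/2$.
\end{enumerate}
\end{theoremA}

For ordinary groups, L\"uck's theorem \cite{Lu} is stronger than part (1). It needs no assumption on representations, and it controls the denominators. Part (2) shows that some additional assumption is unavoidable for quantum groups.

\section{Flat bundles and convolution of traces}

\subsection{Reminders on descent}\label{s:descent}

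The following statement collects the facts about equivariant $KK$-theory that we use. For (1)--(3) see \cite{BS1,Ve,NV,Vo1}. Part (4) is Takesaki--Takai duality \cite{BS2} together with the last lemma of \cite[Section 4]{Vo2} and its proof.

\begin{proposition}\label{p:known}\leavevmode
\begin{enumerate}
\item The full and the reduced crossed product define triangulated functors $KK^\Gamma\to KK$ which commute with countable direct sums.
\item Every morphism in $KK^\Gamma$ is a composite of classes of equivariant $*$-homomorphisms and of inverses of such classes.
\item The crossed product by $G$ is an equivalence of triangulated categories $KK^G\to KK^\Gamma$, with inverse $\Gamma\lr-$.
\item For a torsion coaction $D$ we have
\[
\Gamma\lf(G\ltimes D)=\Gamma\lr(G\ltimes D)\cong\K(L^2(G))\otimes D .
\]
Here $G$ acts on the right-hand side by the given action on $D$, conjugated by the regular representation. The algebraic crossed product corresponds to the finite matrices over $D$ with respect to the Peter--Weyl decomposition.
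\end{enumerate}
\end{proposition}

Since $\K(L^2(G))\otimes D$ is nuclear, both crossed products of the cell $(G\ltimes D)\otimes B$ equal $\K(L^2(G))\otimes D\otimes B$. By (1) and the five lemma, the quotient map therefore induces an isomorphism $K_*(\Gamma\lf P)\cong K_*(\Gamma\lr P)$ for all $P\in\cL$.

Let $e_0\in\K(L^2(G))$ be the rank-one projection onto the invariant vectors, and consider the corner embedding
\[
j\colon D\otimes B\to\Gamma\lf\big((G\ltimes D)\otimes B\big),\qquad j(d\otimes b)=e_0\otimes d\otimes b .
\]
It satisfies
\begin{equation}\label{e:corner}
\delta\circ j=(\id\otimes j)\circ(\delta\otimes\id_B).
\end{equation}
Indeed, by (4) this holds after applying $\lambda$ to the first leg. On elementary tensors both sides have their first leg in $\OG$, where $\lambda$ is injective.

For an arbitrary $C^*$-algebra $C$, not necessarily separable, put
\[
H_C(A)=K_0\big(C\otimes(\Gamma\lf A)\big).
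\]
The functor $E\mapsto K_0(C\otimes E)$ is homotopy invariant, stable and split exact, and tensoring with $C$ preserves mapping cones and direct sums. By (1), $H_C$ is therefore a homological functor on $KK^\Gamma$ that commutes with countable direct sums.

\subsection{Flat bundles with fiber a \texorpdfstring{$\mathrm{II}_1$}{II1}-factor}

We first realize a trace as a difference of two representations in a single factor. Free products are used for the same purpose in \cite{KP}.

\begin{lemma}\label{l:factor}
Let $\chi$ be a trace on $\Cf$ with $\chi(1)=0$. There are a $\mathrm{II}_1$-factor $N$ with tracial state $\tau$, unital $*$-homomorphisms $\pi,\pi'\colon\Cf\to N$, and a number $c>0$ such that
\[
\chi=c\,(\tau\circ\pi-\tau\circ\pi').
\]
\end{lemma}

\begin{proof}
By uniqueness of the Jordan decomposition, the positive and negative parts of $\chi$ are invariant under unitary conjugation, hence tracial. They have equal norms because $\chi(1)=0$. Thus $\chi=c(\phi-\phi')$ with $c>0$ and tracial states $\phi,\phi'$; if $\chi=0$, take $\phi=\phi'=\epsilon$. Let $M$ and $M'$ be the von Neumann algebras generated by the two GNS representations. They carry faithful normal tracial states extending $\phi$ and $\phi'$. The tracial free product $N=(M\,\overline{\otimes}\,M')*L(\mathbb F_2)$ is a $\mathrm{II}_1$-factor \cite{Dy}, and it contains $M$ and $M'$ in a trace-preserving way.
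\end{proof}

Fix such data for $\chi$. For a $\Gamma$-$C^*$-algebra $A$, consider the $*$-homomorphism
\[
\delta_\pi=(\pi\otimes\id)\circ\delta\colon\Gamma\lf A\to N\otimes(\Gamma\lf A),
\]
and define $\delta_{\pi'}$ likewise. We use the same notation on torsion coactions. If a group $\Gamma$ acts freely and properly on a space $X$ and $A=C_0(X)$, then $\delta_\pi$ acts on $K$-theory by twisting with the flat bundle over $X/\Gamma$ that has fiber $N$ and holonomy $\pi$.

We compare the two twists by means of the homomorphism
\[
\nu_\chi=(\id_C\otimes\delta_\pi)_*-(\id_C\otimes\delta_{\pi'})_*\colon H_C(A)\to H_{C\otimes N}(A).
\]
The dual coaction commutes with the maps induced by equivariant $*$-homomorphisms. By Proposition \ref{p:known}(2), $\nu_\chi$ is thus a natural transformation of functors on $KK^\Gamma$. Moreover, for traces $\sigma$ on $C$ and $\psi$ on $\Gamma\lf A$ we have
\begin{equation}\label{e:pair}
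c\,(\sigma\otimes\tau\otimes\psi)_*\circ\nu_\chi=\big(\sigma\otimes(\chi*\psi)\big)_* .
\end{equation}

We say that $\chi$ \emph{annihilates} a torsion coaction $D$ if $\chi*t=0$ for every trace $t$ on $D$.

\begin{lemma}\label{l:cell}
If $\chi$ annihilates $D$, then $\nu_\chi$ vanishes on $H_C\big((G\ltimes D)\otimes B\big)$ for all $B$ and $C$.
\end{lemma}

\begin{proof}
Write $D=\bigoplus_{i=1}^mM_{n_i}(\C)$ and choose a minimal projection $e_i$ in each summand. For every trace $t$ on $D$,
\[
c\,(\tau\otimes t)\big(\delta_\pi(e_i)-\delta_{\pi'}(e_i)\big)=(\chi*t)(e_i)=0 .
\]
So the projections $\delta_\pi(e_i)$ and $\delta_{\pi'}(e_i)$ have the same trace in each summand of $N\otimes D=\bigoplus_kM_{n_k}(N)$. These summands are $\mathrm{II}_1$-factors, so the two projections are unitarily equivalent.

The map $\id_C\otimes j$ induces an isomorphism from $K_0(C\otimes D\otimes B)$ onto $H_C((G\ltimes D)\otimes B)$. The former group is generated by the images of $K_0(C\otimes B)$ under the $*$-homomorphisms $a\otimes b\mapsto a\otimes e_i\otimes b$. By \eqref{e:corner}, it suffices to show that
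\[
a\otimes b\mapsto a\otimes\delta_\pi(e_i)\otimes b\qquad\text{and}\qquad a\otimes b\mapsto a\otimes\delta_{\pi'}(e_i)\otimes b
\]
induce the same map on $K_0$. This holds because they are conjugate by a unitary multiplier.
\end{proof}

\subsection{Nilpotence}

Call a sequence $\chi_1,\chi_2,\dots$ of traces on $\Cf$ \emph{admissible} if $\chi_k(1)=0$ for all $k$ and each torsion coaction is annihilated by $\chi_k$ for infinitely many $k$. Given such a sequence, choose $N_k,\tau_k,\pi_k,\pi_k',c_k$ for $\chi_k$ as in Lemma \ref{l:factor}, and put $\nu_k=\nu_{\chi_k}$. For $n\ge k$ we obtain natural transformations
\[
\nu_{n,k}=\nu_n\circ\dots\circ\nu_k\colon H_C\to H_{C\otimes N_k\otimes\dots\otimes N_n}.
\]

\begin{proposition}\label{p:nil}
Let $P\in\cL$. For every $k\ge1$, every $C^*$-algebra $C$ and every $x\in H_C(P)$, there is an $n\ge k$ with $\nu_{n,k}(x)=0$.
\end{proposition}

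\begin{proof}
Let $\cN$ be the class of all objects $P$ of $KK^\Gamma$ for which the conclusion holds. It is closed under isomorphism by naturality, and it contains the cells by Lemma \ref{l:cell} and admissibility.

Since a suspension can be absorbed into $C$, the class $\cN$ is closed under suspension, and hence under desuspension by Bott periodicity. It is closed under countable direct sums, because an element of $H_C(\bigoplus_iP_i)=\bigoplus_iH_C(P_i)$ has finitely many non-zero components, and $\nu_{n,k}(x)=0$ implies $\nu_{n+1,k}(x)=0$.

Now let $P'\xrightarrow{\,u\,}P\xrightarrow{\,v\,}P''$ be part of an exact triangle with $P',P''\in\cN$, and let $x\in H_C(P)$. Choose $n\ge k$ with $\nu_{n,k}(v_*x)=0$, and put $C'=C\otimes N_k\otimes\dots\otimes N_n$. Naturality gives $v_*\nu_{n,k}(x)=0$. Since $H_{C'}$ is homological, we get
\[
\nu_{n,k}(x)=u_*x'\qquad\text{for some }x'\in H_{C'}(P').
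\]
As $P'\in\cN$, there is an $n'\ge n+1$ with $\nu_{n',n+1}(x')=0$. Therefore
\[
\nu_{n',k}(x)=\nu_{n',n+1}(u_*x')=u_*\nu_{n',n+1}(x')=0 ,
\]
so $P\in\cN$. Thus $\cN$ is a triangulated subcategory which contains the cells and is closed under countable direct sums. It follows that $\cL\subseteq\cN$.
\end{proof}

\begin{theorem}\label{t:nil}
Let $(\chi_k)$ be an admissible sequence, and let $y\in K_0(\Gamma\lf A)$ lie in the image of $\muf$. Then there is an $n\ge1$ such that
\[
(\chi_1*\dots*\chi_n*\psi)_*(y)=0\qquad\text{for every trace $\psi$ on }\Gamma\lf A .
\]
\end{theorem}

\begin{proof}
The class $y\in H_\C(A)$ is the image of some $x\in H_\C(P)$ under a morphism $P\to A$ with $P\in\cL$. By Proposition \ref{p:nil} and naturality, $\nu_{n,1}(y)=0$ for some $n$. Applying \eqref{e:pair} $n$ times gives
\[
(\chi_1*\dots*\chi_n*\psi)_*(y)=c_1\cdots c_n\,(\tau_1\otimes\dots\otimes\tau_n\otimes\psi)_*\big(\nu_{n,1}(y)\big)=0 .\qedhere
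\]
\end{proof}

\section{Index theorem --- Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem \ref{t:A}]
Put $\chi=\phi-\epsilon$. Then $\chi(1)=0$, and by hypothesis $\chi$ annihilates every torsion coaction. So the constant sequence $\chi,\chi,\dots$ is admissible.

Let $y$ lie in the image of $\muf$, and take $n$ from Theorem \ref{t:nil}. Applying that theorem to the traces $\chi^{*(i-n)}*\psi$, we find that $(\chi^{*i}*\psi)_*(y)=0$ for all $i\ge n$. Expanding $\phi^{*k}=(\epsilon+\chi)^{*k}$ therefore yields
\[
a_k:=(\phi^{*k}*\psi)_*(y)=\sum_{i=0}^{n-1}\binom ki\,(\chi^{*i}*\psi)_*(y),\qquad k\ge0 .
\]
Hence $a_k$ is a polynomial function of $k$.

On the other hand, write $y=[p]-[q]$, where $p$ and $q$ are projections in the $m\times m$ matrices over the unitization of $\Gamma\lf A$ and $p-q$ has entries in $\Gamma\lf A$. Since $\phi^{*k}$ is a state,
\[
|a_k|=\Big|\sum_{i=1}^m(\phi^{*k}*\psi)(p_{ii}-q_{ii})\Big|\le m\,\|\psi\| .
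\]
A polynomial that is bounded on the non-negative integers is constant. In particular $a_1=a_0$, which is the first assertion.

The second assertion is the case $A=\C$, $\psi=\epsilon$. Here $\epsilon_*$ is integer valued because $\epsilon$ is a $*$-homomorphism to $\C$.

Finally, suppose that there is no permutation torsion. Then a torsion coaction is a matrix algebra, so a trace on it is determined by its value at the unit. As $(\phi*t)(1)=t(1)$, we get $\phi*t=t$.
\end{proof}

For the converse in Theorem \ref{t:B}, and again in the next section, we need the invariant state of a torsion coaction.

\begin{lemma}\label{l:omega}
Suppose that $\Gamma$ is unimodular, and let $D$ be a torsion coaction. There is a faithful tracial state $\omega$ on $D$ such that $(h\otimes\id)\delta(d)=\omega(d)1$ for all $d\in D$. It satisfies
\[
h*t=t(1)\,\omega\qquad\text{and}\qquad\chi*\omega=\chi(1)\,\omega
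\]
for all traces $t$ on $D$ and $\chi$ on $\Cf$.
\end{lemma}

\begin{proof}
The map $(h\otimes\id)\delta$ is a faithful conditional expectation onto the fixed-point algebra $\C1$. This gives the faithful state $\omega$ and the first identity. Taking for $t$ a tracial state, we see that $\omega=h*t$ is tracial. The second identity then follows from \eqref{e:haar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
If $\Gamma$ has no permutation torsion, apply Theorem \ref{t:A} with $\phi=h$ and use $\mur=\lambda_*\circ\muf$.

Conversely, let $D$ be a torsion coaction which is not simple. Let $\rho\colon D\to M_n(\C)$ be the projection onto one of its simple summands, let $z$ be the unit of that summand, and let $e\le z$ be a minimal projection. The $*$-homomorphism
\[
\beta=(\id\otimes\rho)\circ\delta\colon D\to\Cr\otimes M_n(\C)
\]
is $G$-equivariant when $G$ acts on $\Cr$ by $\Delta$ and trivially on $M_n(\C)$. It thus defines a morphism $D\to\Cr=\Gamma\lr\C$ in $KK^G$.

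By Proposition \ref{p:known}(3), this morphism is the reduced descent of a morphism $G\ltimes D\to\C$ in $KK^\Gamma$. Since $G\ltimes D\in\cL$, the latter factors through the approximation $P\to\C$. Hence $[\beta(e)]$ lies in the image of $\mur$. By Lemma \ref{l:omega},
\[
h_*[\beta(e)]=(h\otimes\Tr)(\beta(e))=n\,\omega(e)=\omega(z).
\]
This number lies strictly between $0$ and $1$, because $\omega$ is faithful and $z\ne0,1$.
\end{proof}

\section{Permutation torsion --- Proof of Theorem C}

\subsection{Rationality}

In this subsection $\Gamma$ satisfies the assumptions of Theorem \ref{t:C}(1). The space $\OG$ has countable dimension, and each of its finite-dimensional subspaces is separated by finitely many finite-dimensional representations. We may therefore fix a countable set $\Pi$ of unital finite-dimensional representations of $\Cf$ which separates $\OG$ and is closed under finite direct sums.

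For $\pi\in\Pi$ let $\phi_\pi=\tr\circ\pi$, where $\tr$ is the normalized matrix trace. For a polynomial $q=\sum_kq_kX^k$ we write $q(\phi_\pi)=\sum_kq_k\phi_\pi^{*k}$, with $\phi_\pi^{*0}=\epsilon$.

\begin{lemma}\label{l:markov}
For every torsion coaction $D$ there are $\pi\in\Pi$ and $q\in\Q[X]$ with $q(1)=1$ such that $q(\phi_\pi)-h$ annihilates $D$.
\end{lemma}

\begin{proof}
Let $z\ne0,1$ be a central projection of $D$. By ergodicity, $\delta(z)-1\otimes z$ is a non-zero element of $\OG\otimes D$. There are only finitely many such $z$, so there is a single $\pi\in\Pi$ with
\begin{equation}\label{e:move}
\delta_\pi(z)\ne1\otimes z\qquad\text{for all central projections }z\ne0,1 .
\end{equation}

Let $z_1,\dots,z_m$ be the minimal central projections of $D$, and let $t_i$ be the tracial state supported on $z_i$. The $t_i$ form a basis of the real vector space of traces on $D$. On this space consider the operator $Tt=\phi_\pi*t$. We have
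\[
Tt_i=\sum_{k=1}^mp_{ik}t_k,\qquad p_{ik}=(\tr\otimes t_i)\big(\delta_\pi(z_k)\big).
\]
Each $p_{ik}$ is the normalized trace of a projection in a matrix algebra. So $(p_{ik})$ is a stochastic matrix with rational entries.

We claim that this matrix is irreducible. Otherwise there is a non-empty proper subset $S\subset\{1,\dots,m\}$ with $p_{ik}=0$ for all $i\in S$ and $k\notin S$. Put $z=\sum_{i\in S}z_i$. Then $\delta_\pi(1-z)(1\otimes z)=0$, that is, $1\otimes z\le\delta_\pi(z)$. By Lemma \ref{l:omega}, the faithful trace $\tr\otimes\omega$ takes the value $\omega(z)$ on both projections. Hence they are equal, contradicting \eqref{e:move}.

By the Perron--Frobenius theorem, the characteristic polynomial of $T$ is $(X-1)r(X)$ with $r\in\Q[X]$ and $r(1)\ne0$. The kernel of $T-1$ is one-dimensional, so it equals $\R\omega$. Put $q=r/r(1)$. The Cayley--Hamilton theorem gives $(T-1)q(T)=0$, so $q(T)t$ is a multiple of $\omega$ for every trace $t$. Evaluating at the unit shows that
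\[
q(\phi_\pi)*t=q(T)t=t(1)\,\omega=h*t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}(1)]
The set of traces $q(\phi_\pi)$ with $\pi\in\Pi$, $q\in\Q[X]$ and $q(1)=1$ is countable. List it as a sequence $\psi_1,\psi_2,\dots$ in which every element occurs infinitely often. By Lemma \ref{l:markov}, the sequence $\chi_k=\psi_k-h$ is admissible. Since $\psi_k(1)=1$, equation \eqref{e:haar} gives
\[
\chi_1*\dots*\chi_n=\psi_1*\dots*\psi_n-h .
\]

Let $y\in K_0(\Cf)$ lie in the image of $\muf$. Theorem \ref{t:nil}, applied with $\psi=\epsilon$, shows that
\[
h_*(y)=(\psi_1*\dots*\psi_n)_*(y)
\]
for some $n$. A convolution of normalized traces of finite-dimensional representations is the normalized trace of their tensor product. So $\psi_1*\dots*\psi_n$ is a rational linear combination of such traces, and it takes rational values on $K_0(\Cf)$.
\end{proof}

\subsection{An irrational trace}

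Let $\theta\in(0,1)$ be irrational. We take for $G$ the quantum double torus of Hajac and Masuda \cite{HM}. Its $C^*$-algebra is
\[
C(G)=C(\T^2)\oplus A_\theta .
\]
The first summand is generated by commuting unitaries $a,d$, and the irrational rotation algebra $A_\theta$ is generated by unitaries $b,c$ with $bc=e^{2\pi i\theta}cb$. The comultiplication is the one for which $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is a unitary representation of $G$. If powers are taken within the respective summands, then for $m,n\in\Z$
\begin{equation}\label{e:dt}
\begin{aligned}
\Delta(a^md^n)&=a^md^n\otimes a^md^n+b^mc^n\otimes c^mb^n,\\
\Delta(b^mc^n)&=a^md^n\otimes b^mc^n+b^mc^n\otimes d^ma^n .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:C}(2)]
It follows from \eqref{e:dt} that the Haar state is the average of the canonical tracial states of the two summands. It is a faithful trace, so $C(G)=\Cr$ and $\Gamma$ is unimodular. The algebra $A_\theta$ contains a projection $p$ of trace $\theta$ \cite{Ri}, and $h(p)=\theta/2$.

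It remains to show that $\mur$ is an isomorphism. The projection onto the first summand exhibits $\T^2$ as a closed quantum subgroup of $G$. Induction from this subgroup is a triangulated functor $KK^{\T^2}\to KK^G$ \cite{NV}. It sends $C(\T^2)$, with the translation action, to $C(G)$. It sends $\C$ to the algebra $D=C(G/\T^2)$ of elements fixed by right translation. By \eqref{e:dt}, $D\cong\C^2$ is spanned by the units of the two summands. The action of $G$ on $D$ is ergodic, so $D$ is a torsion coaction.

Let $\overline{\mathbb D}$ be the closed unit disk. For the rotation action of $\T$ we have the extension
\[
0\to C_0(\mathbb D)\to C(\overline{\mathbb D})\to C(\T)\to0 ,
\]
which has an equivariant completely positive section given by harmonic extension. Its first term is $KK^{\T}$-equivalent to $\C$ by Bott periodicity, and its second term is so by contractibility. Taking the tensor product of two copies, we see that $C(\T^2)$ lies in the triangulated subcategory of $KK^{\T^2}$ generated by $\C$.

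Consequently $C(G)$ lies in the triangulated subcategory of $KK^G$ generated by $D$. Under the equivalence of Proposition \ref{p:known}(3), $C(G)$ corresponds to $\C$ and $D$ corresponds to the cell $G\ltimes D$. Thus $\C\in\cL$. The approximation $P\to\C$ is then invertible, and so is $\mur$.
\end{proof}

\end{document}
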